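\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sumstar}{\sideset{}{^{*}}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A short proof of \v Cech's continuation theorem]{Multiple Dirichlet series for moments of real $L$-functions: a short proof of \v Cech's continuation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cech continued the multiple Dirichlet series of the $k$th moment of $L(s,\chi_{8d})$ to an explicit tube domain in $\C^{k+1}$ and found its poles and residues there. His theorem is unconditional for $k\leq4$ and assumes the generalized Lindel\"of hypothesis otherwise.

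We give a short proof of the full theorem from Euler products, the functional equation of primitive $L$-functions, an upper bound for the $k$th moment and the residue theorem. It needs no square-free sieve, no Gauss sums, no appeal to Bochner's tube theorem and no theory of polyhedra.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A basic problem about real Dirichlet $L$-functions is to evaluate
\begin{equation}\label{eq:moment}
\sumstar_{d}f(d/N)L(s_1,\chi_{8d})\cdots L(s_k,\chi_{8d})
\end{equation}
as $N\to\infty$, for a test function $f\in C_c^\infty(0,\infty)$. A star always restricts a sum to odd square-free positive integers. The recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} predicts one main term for each subset of $\{1,\dots,k\}$. With $s=(s_1,\dots,s_k)$, these terms are built from
\[
X(z)=\Big(\frac\pi8\Big)^{z-1/2}\frac{\Gamma(\frac{1-z}2)}{\Gamma(\frac z2)}
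\]
and from the meromorphic continuation of
\[
T(s)=\frac{2}{3\zeta(2)}\sum_{\substack{n_1\cdots n_k=\square\\ n_1\cdots n_k\text{ odd}}}\frac1{n_1^{s_1}\cdots n_k^{s_k}}\prod_{p\mid n_1\cdots n_k}\Big(1+\frac1p\Big)^{-1}.
\]

At the central point, power-saving asymptotics go back to Jutila \cite{Jut} for $k=1$ and to Soundararajan \cite{Sou} for $k=2,3$. For general $k$, Conrey and Rodgers \cite{CoRo} found the terms attached to subsets of size at most one in averages of long Dirichlet polynomials, assuming the generalized Lindel\"of hypothesis (GLH).

By Mellin inversion, \eqref{eq:moment} is governed by the multiple Dirichlet series
\begin{equation}\label{eq:A}
A(s,w)=\sumstar_{d}\frac{L(s_1,\chi_{8d})\cdots L(s_k,\chi_{8d})}{d^w}.
\end{equation}
This point of view is due to Goldfeld and Hoffstein \cite{GoHo}. Diaconu, Goldfeld and Hoffstein \cite{DGH} treated $k\leq3$ by inserting correction polynomials into the series and sieving them out afterwards. \v Cech \cite{Cec} avoided these polynomials and obtained a result for every $k$, which we now state.

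For $J\subset\{1,\dots,k\}$, let $s^J$ be the result of replacing $s_j$ by $1-s_j$ for all $j\in J$, and put
\[
\ell_J(s,w)=w-1+\sum_{j\in J}\big(s_j-\tfrac12\big),\qquad
\sigma_J(s,w)=\big(s^J,\,1+\ell_J(s,w)\big).
\]
Then $\sigma_J\circ\sigma_K=\sigma_{J\triangle K}$ and $\ell_J\circ\sigma_K=\ell_{J\triangle K}$, where $\triangle$ is the symmetric difference. We write $(x,y)\in\R^k\times\R$ for the real part of $(s,w)$. Let $V$ be the intersection of the half-spaces
\begin{equation}\label{eq:V}
\sum_{i\in I}x_i+2y>1+\frac{3|I|}{4},\qquad I\subset\{1,\dots,k\},\quad 0\leq|I|\leq4,
\end{equation}
and of all their images under the maps $\sigma_J$. The right-hand sides in \eqref{eq:V} are $1,\frac74,\frac52,\frac{13}4$ and $4$.

\begin{theorem}[{\v Cech \cite[Theorem 1.3]{Cec}}]\label{thm:main}
Let $k\geq1$, and assume GLH if $k\geq5$. Then $A(s,w)$ continues meromorphically to $V+i\R^{k+1}$, and
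\[
\tilde A(s,w)=A(s,w)\prod_{J\subset\{1,\dots,k\}}\ell_J(s,w)
\]
is holomorphic there. As meromorphic functions of $s$, the residues on the polar hyperplanes $\ell_J=0$ are
\begin{equation}\label{eq:residues}
\Res_{w=1+\frac{|J|}2-\sum_{j\in J}s_j}A(s,w)=T(s^J)\prod_{j\in J}X(s_j).
\end{equation}
For $(x,y)$ in any compact subset of $V$, the function $\tilde A$ is polynomially bounded in the imaginary parts, and so is $A$ away from its poles.
\end{theorem}

As shown in \cite{Cec}, contour shifts turn this theorem into power-saving asymptotics for \eqref{eq:moment} when $k\leq3$, and into an analogue of the result of \cite{CoRo}.

\begin{remark}
By GLH we mean the Lindel\"of bound, in the conductor and $t$ aspects, for real primitive characters. In \cite{Cec} it is displayed for $\chi_{8d}$ and applied, after Lemma 4.1 there, to all real characters. We use it only through the $k$th moment bound \eqref{eq:kth}.
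\end{remark}

The only earlier proof of the full theorem that we know is the one in \cite{Cec}, which has two long parts. The first removes the square-free condition by M\"obius inversion, applies the functional equation for imprimitive characters from \cite{Cec1}, and continues the resulting series of Gauss sums uniformly in the sieving parameter. (For $k=1$ this is refined in \cite{Cec2}.) The second finds the convex hull required by Bochner's theorem by classifying the vertices and extremal rays of $\overline V$.

We keep the outline of \cite{Cec}. That is, we continue $A$ to the two regions
\[
\{x_j>\tfrac12,\ y>1\}\qquad\text{and}\qquad\{x_j>\tfrac34,\ y>\tfrac12\},
\]
reflect them, use convexity, and deduce all residues from the one at $w=1$. Both long parts are replaced.

For the first, we write $A(s,w)$ as a sum of $L$-functions in $w$ of \emph{square-free} conductors $m$. Everything caused by square factors sits in one bounded Euler product $H_m(s,w)$. This product converges only for $\re w>1/2$, so we leave its argument alone and give the $L$-function a separate variable $z$. The ordinary functional equation in $z$ then leads to series of the same shape, and one lemma continues them all (Section~\ref{sec:aux}).

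For the second, only an inclusion of $V$ in a convex set is needed. It follows from one interpolation over a cube and one dilation (Section~\ref{sec:region}). The convexity itself comes from a single contour integral, which also gives the polynomial bounds.

\section{Preliminaries}

From now on $p$ denotes an odd prime, and $q\in\{\pm1,\pm2\}$. A condition involving $j$ is meant for all $1\leq j\leq k$ unless stated otherwise. In estimates, the real parts of all variables lie in a fixed compact subset of the region in question. Implied constants may depend on this set, on $k$ and on $\epsilon$, but on nothing else.

Let $U\subset\R^n$ be open. We call a function \emph{moderate on $U$} if it is holomorphic on $U+i\R^n$ and polynomially bounded on $K+i\R^n$ for every compact $K\subset U$.

\subsection{Real characters and their $L$-functions}
For odd square-free $d,m\geq1$ we use the characters $\chi_{4qd}=\leg{4qd}{\cdot}$ and $\psi_m=\leg{\cdot}{4m}$, so that for $\re z>1$
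\[
L(z,\chi_{4qd})=\prod_{p\nmid d}\Big(1-\leg{qd}pp^{-z}\Big)^{-1},\quad
L(z,\psi_m)=\prod_{p\nmid m}\Big(1-\leg pmp^{-z}\Big)^{-1}.
\]
Apart from the Euler factor at $2$, these are $L$-functions of real primitive characters, of conductor at most $8d$ and exactly $m$ respectively. We get $\zeta(z)$ only when $qd=1$ or $m=1$.

Let $\chi$ be real and primitive of conductor $r$, with $\chi(-1)=(-1)^\kappa$ and $\kappa\in\{0,1\}$. We need two classical facts \cite[Section 10.1]{MV}. The first is the bound
\begin{equation}\label{eq:crude}
L(z,\chi)\ll\big(r(1+|z|)\big)^{2+|\re z|},
\end{equation}
where the left side is replaced by $(z-1)\zeta(z)$ if $r=1$. The second is
\begin{equation}\label{eq:fe}
L(z,\chi)=r^{1/2-z}\,Y_\kappa(z)\,L(1-z,\chi),
\end{equation}
where $Y_\kappa(z)=2^z\pi^{z-1}\Gamma(1-z)\sin\frac{\pi(z+\kappa)}2$. By Stirling's formula, $Y_\kappa(z)$ and $X(z)=8^{1/2-z}Y_0(z)$ are moderate on $\re z<1$.

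Applied to $\leg\cdot m$, equation \eqref{eq:fe} gives
\[
L(z,\psi_m)=m^{1/2-z}\cdot Y_\kappa(z)\frac{1-\leg2m2^{-z}}{1-\leg2m2^{z-1}}\cdot L(1-z,\psi_m).
\]
The middle factor depends only on $z$ and on $m$ modulo $8$. As in \cite[Section 4]{DGH} and \cite[Section 3]{Blo}, we expand in the four characters $m\mapsto\leg qm$ modulo $8$. This yields functions $c_q(z)$, moderate on $\re z<1$ and independent of $m$, such that
\begin{equation}\label{eq:fepsi}
\leg2mL(z,\psi_m)=m^{1/2-z}\sum_qc_q(z)\leg qmL(1-z,\psi_m).
\end{equation}

Let $\mathcal S(N)$ be the set of real primitive characters with conductor in $(1,N]$. Heath-Brown \cite[Theorem 2]{HB} proved that
\[
\sum_{\chi\in\mathcal S(N)}|L(\tfrac12+it,\chi)|^4\ll\big(N(1+|t|)\big)^{1+\epsilon}.
\]
This estimate for $k\leq4$, and GLH for $k\geq5$, give
\begin{equation}\label{eq:kth}
\sum_{\chi\in\mathcal S(N)}|L(z,\chi)|^k\ll N^{1+\epsilon}|z|^2
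\end{equation}
on the line $\re z=1/2$. The bound extends to $\re z\geq1/2$ by the Phragm\'en--Lindel\"of principle for $z^{-2}\sum_\chi\theta_\chi L(z,\chi)^k$, with arbitrary $|\theta_\chi|=1$. By H\"older's inequality, we conclude that for $\re s_j\geq1/2$
\begin{equation}\label{eq:mean}
\sumstar_{\substack{d\leq N\\ qd\neq1}}\ \prod_{j=1}^k|L(s_j,\chi_{4qd})|\ll N^{1+\epsilon}\max_j|s_j|^2.
\end{equation}

\subsection{Sums of Euler products}
A sequence $\beta_p$ indexed by primes is always extended to odd square-free integers by $\beta_d=\prod_{p\mid d}\beta_p$.

\begin{lemma}\label{lem:swap}
If $\sum_p(|\alpha_p-1|+|\beta_p|+|\gamma_p|)<\infty$, then
\[
\sumstar_d\beta_d\prod_{p\nmid d}\Big(\alpha_p+\leg dp\gamma_p\Big)
=\sumstar_m\gamma_m\prod_{p\nmid m}\Big(\alpha_p+\leg pm\beta_p\Big).
\]
\end{lemma}

\begin{proof}
Multiply out the products. Each side becomes the sum of $\leg dm\beta_d\gamma_m\prod_{p\nmid dm}\alpha_p$ over coprime odd square-free $d$ and $m$. This sum is majorized by $\prod_p(|\alpha_p|+|\beta_p|+|\gamma_p|)<\infty$.
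\end{proof}

\subsection{Continuation in tube domains}
Call a subset of $\R^n\times\R$ \emph{ascending} if it is open and stable under increasing the last coordinate. Let $\Omega\subset\R^n$ be open and convex, let $g:\Omega\to\R$ be continuous, and let $F$ be moderate on
\[
U_0=\{(x,y)\in\Omega\times\R:\ y>g(x)\}.
\]
We say that $F$ \emph{continues to} an ascending set $U\subset\Omega\times\R$ if there is a moderate function on $U$ which, for any fixed values of the first $n$ variables, equals $F$ once the last variable has large real part. Two such continuations agree wherever both are defined, by the identity theorem in the last variable. So there is a largest ascending set to which $F$ continues. We denote it by $D(F)$, and keep the name $F$ for the continuation.

The next lemma is a case of Bochner's theorem \cite{Boc} with growth bounds; compare \cite[Proposition C.5]{Cec1} and \cite{AlBu}. We prove it with the contour integral familiar from approximate functional equations \cite[Section 5.2]{IK}.

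\begin{lemma}\label{lem:convex}
The set $D(F)$ is convex.
\end{lemma}

\begin{proof}
Let $h\in\R^{n+1}$ and $a<0<b$. It suffices to continue $F$ to
\[
U=\{P:\ P+ah\in D(F)\text{ and }P+bh\in D(F)\},
\]
which is an ascending subset of $\Omega\times\R$. For $\xi\in U+i\R^{n+1}$ put
\[
G(\xi)=\frac1{2\pi i}\bigg(\int_{\re t=b}-\int_{\re t=a}\bigg)F(\xi+th)\,e^{t^2}\,\frac{dt}t .
\]
Since $e^{t^2}\ll e^{-(\im t)^2}$ on both lines, $G$ is moderate on $U$. Fix the first $n$ coordinates of $\xi$ and let the last have large real part. Then the whole segment $\re\xi+[a,b]h$ lies in $U_0$, and the residue theorem gives $G(\xi)=F(\xi)$.
\end{proof}

\section{Basic properties of $A(s,w)$}\label{sec:basic}

By \eqref{eq:crude}, the series \eqref{eq:A} is moderate on $y>1+\sum_j(2+|x_j|)$. So we may put $D=D(\tilde A)$, with $\Omega=\R^k$. This set is convex by Lemma~\ref{lem:convex}, and our goal is to show that it contains $V$.

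\begin{lemma}\label{lem:basic}
\textup{(i)} The set $D$ contains $\{x_j>1/2,\ y>1\}$.

\textup{(ii)} If $(x,y)\in D$ and all $x_j>0$, then $\sigma_J(x,y)\in D$ for every $J$. The same holds with the closure $\overline D$ in place of $D$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:mean} with $q=2$ by dyadic summation. For (ii), we apply \eqref{eq:fe} to the factors with $j\in J$ and obtain, for large $\re w$,
\begin{equation}\label{eq:feA}
A(s,w)=A(\sigma_J(s,w))\prod_{j\in J}X(s_j).
\end{equation}
Since $\sigma_J$ permutes the $\ell_K$, the function $\tilde A$ satisfies the same equation. The right side of that equation is moderate on the ascending set $\sigma_J(D\cap\{x_j>0\})$, because $x_j<1$ there for $j\in J$. This proves the claim for $D$, and the claim for $\overline D$ follows by continuity.
\end{proof}

Next we exchange the order of summation in $A$. Write $\rho=\min_j\re s_j$, and assume until the end of Section~\ref{sec:aux} that
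\begin{equation}\label{eq:standing}
\rho>\tfrac12,\qquad\re w>\tfrac12.
\end{equation}
We split each Euler factor into its even and odd parts, a device also used in \cite{ChGu}. That is, we define $e_p$ and $o_p$ by the two equations
\[
e_p\pm o_p=\prod_{j=1}^k(1\mp p^{-s_j})^{-1}.
\]
Expanding the geometric series shows that
\begin{equation}\label{eq:eo}
e_p=1+O(p^{-2\rho}),\qquad o_p=\sum_{j=1}^kp^{-s_j}+O(p^{-3\rho}).
\end{equation}
In particular $o_m\ll m^{-\rho+\epsilon}$. We also put
\begin{equation}\label{eq:h}
h_p(\pm1)=(e_p\pm p^{-w})(1\mp p^{-w})=1+O(p^{-2\rho}+p^{-2\re w}).
\end{equation}
By \eqref{eq:standing}, the product
\[
H_m(s,w)=\prod_{p\nmid m}h_p\Big(\leg pm\Big)
\]
is holomorphic and $O(1)$, uniformly in $m$. For $\rho>1$ and $\re w>1$, Lemma~\ref{lem:swap} gives
\begin{equation}\label{eq:Am}
\begin{aligned}
A(s,w)&=\sumstar_dd^{-w}\prod_{p\nmid d}\Big(e_p+\leg{2d}po_p\Big)\\
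&=\sumstar_m\leg2mo_m\prod_{p\nmid m}\Big(e_p+\leg pmp^{-w}\Big)\\
&=\sumstar_m\leg2mo_mH_m(s,w)L(w,\psi_m).
\end{aligned}
\end{equation}

If $\rho$ is large, then by \eqref{eq:crude} the terms with $m>1$ in the last sum add up to a holomorphic function on $1/2<\re w<2$. Since $L(w,\psi_1)=(1-2^{-w})\zeta(w)$, we find that for large $\rho$
\begin{equation}\label{eq:res1}
\begin{aligned}
\Res_{w=1}A(s,w)&=\frac12\prod_p\Big(e_p+\frac1p\Big)\Big(1-\frac1p\Big)\\
&=\frac2{3\zeta(2)}\prod_p\Big(1+\frac{e_p-1}{1+1/p}\Big)=T(s).
\end{aligned}
\end{equation}
The last step holds because $e_p-1$ is the sum of $n_1^{-s_1}\cdots n_k^{-s_k}$ over $n_1\cdots n_k\in\{p^2,p^4,\dots\}$.

\section{The functional equation in an extra variable and meromorphic continuation}\label{sec:aux}

We now separate the argument of the $L$-function in \eqref{eq:Am} from that of $H_m$. Define
\begin{equation}\label{eq:B}
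B_q(z,u)=\sumstar_m\leg qm\frac{o_mH_m(s,w)L(z,\psi_m)}{m^u}.
\end{equation}
We regard this as a function of $(s,w,z,u)$, with $u$ as the last variable. The set $\Omega$ is given by \eqref{eq:standing}, with no condition on $z$, and all regions of $(s,w,z,u)$ below are taken inside $\Omega\times\R$. By \eqref{eq:crude}, $(z-1)B_q$ is moderate on $\re u>3+|\re z|$. The series also converges absolutely for $\re z>1$ and $\rho+\re u>1$, and \eqref{eq:Am} reads
\begin{equation}\label{eq:AB}
A(s,w)=B_2(w,0)\qquad(\rho>1,\ \re w>1).
\end{equation}
For $\re z<0$ and large $\re u$, equation \eqref{eq:fepsi} gives
\begin{equation}\label{eq:feB}
B_2(z,u)=\sum_qc_q(z)\,B_q(1-z,\,u+z-\tfrac12).
\end{equation}

\begin{lemma}\label{lem:B}
The functions $B_q$ with $q\neq1$, and the function $B_1\prod_j(s_j+u-1)$, continue to
\[
U_1=\{\re z>1,\ \rho+\re u>\tfrac12\}.
\]
\end{lemma}

\begin{proof}
On a compact subset of $U_1$, choose $\delta>0$ so that $2\rho$, $2\re w$, $\re z$ and $2(\rho+\re u)$ are all at least $1+\delta$. Define $\alpha_p$ and $\beta_p$ by
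\[
\alpha_p\pm\beta_p=h_p(\pm1)(1\mp p^{-z})^{-1},
\]
so that $H_m(s,w)L(z,\psi_m)=\prod_{p\nmid m}\big(\alpha_p+\leg pm\beta_p\big)$. By \eqref{eq:h}, both $\alpha_p-1$ and $\beta_p$ are $O(p^{-1-\delta})$. In particular $\beta_d\ll d^{-1-\delta/2}$.

For $\rho+\re u>1$, Lemma~\ref{lem:swap} with $\gamma_p=\leg qpo_pp^{-u}$ gives
\begin{equation}\label{eq:Bd}
\begin{aligned}
B_q(z,u)&=\sumstar_d\beta_d\prod_{p\nmid d}\Big(\alpha_p+\leg{qd}p\frac{o_p}{p^{u}}\Big)\\
&=\sumstar_d\beta_d\,E(qd)\prod_{j=1}^kL(s_j+u,\chi_{4qd}),
\end{aligned}
\end{equation}
where
\[
E(qd)=\prod_{p\nmid d}\bigg[\Big(\alpha_p+\leg{qd}p\frac{o_p}{p^{u}}\Big)\prod_{j=1}^k\Big(1-\leg{qd}pp^{-s_j-u}\Big)\bigg].
\]
We claim that the last series in \eqref{eq:Bd} provides the continuation. Put $t_j=\leg{qd}pp^{-s_j-u}$, so that $|t_j|\leq p^{-(1+\delta)/2}$ on our compact set. By \eqref{eq:eo}, the factor of $E(qd)$ at $p$ is
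\[
\Big(1+\sum_jt_j+O(p^{-1-\delta})\Big)\prod_j(1-t_j)=1+O(p^{-1-\delta}).
\]
Hence $E(qd)$ is holomorphic over $U_1$ and is $O(1)$, uniformly in $d$. By \eqref{eq:mean} and dyadic summation, the terms with $qd\neq1$ add up to a moderate function on $U_1$. The only other term has $q=d=1$. It equals $E(1)\prod_j(1-2^{-s_j-u})\zeta(s_j+u)$, which becomes moderate on multiplication by $\prod_j(s_j+u-1)$.
\end{proof}

\begin{proposition}\label{prop:34}
The set $D$ contains $\{x_j>3/4,\ y>1/2\}$.
\end{proposition}

\begin{proof}
Let
\[
F(s,w,z,u)=B_2(z,u)\,(z-1)\prod_{j=1}^k\big(s_j+u+z-\tfrac32\big).
\]
By Lemma~\ref{lem:B}, $F$ continues to $U_1$. The same lemma, applied to the right side of \eqref{eq:feB}, shows that $F$ continues to
\[
U_2=\{\re z<0,\ \rho+\re(u+z)>1\}.
\]
Given $x_j>3/4$ and $y>1/2$, choose $0<\eta<\min_jx_j-3/4$. Then
\[
(x,\,y,\,2y+\eta,\,-\tfrac14)\in U_1,\qquad(x,\,y,\,-\eta,\,\tfrac14)\in U_2 .
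\]
By Lemma~\ref{lem:convex}, their midpoint $(x,y,y,0)$ lies in $D(F)$. Thus $F(s,w,w,0)$ is moderate on $\{x_j>3/4,\ y>1/2\}$. By \eqref{eq:AB},
\[
F(s,w,w,0)=A(s,w)\prod_{|J|\leq1}\ell_J(s,w)
\]
for $x_j>1$ and $y>1$. By the identity theorem this persists for $x_j>3/4$ and $y>1$, where \eqref{eq:A} still converges. Multiplying by the remaining $\ell_J$ gives the continuation of $\tilde A$.
\end{proof}

\section{The region of meromorphic continuation}\label{sec:region}

\begin{proposition}\label{prop:region}
We have $V\subset D$.
\end{proposition}

\begin{proof}
The set $V$ is open, and the open convex set $D$ is the interior of its closure. So it is enough to prove $V\subset\overline D$. Put
\[
\varphi(x)=\frac12+\frac12\sum_{j=1}^k\max\Big\{0,\ \frac34-x_j\Big\}.
\]
We first show that
\begin{equation}\label{eq:cube}
(x,y)\in\overline D\quad\text{if all $x_j\geq\tfrac14$ and $y\geq\varphi(x)$.}
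\end{equation}
Since $D$ is ascending, we may take $y=\varphi(x)$. Let $I=\{j:x_j<3/4\}$. Fix the coordinates outside $I$, and let those in $I$ range over the cube $[\frac14,\frac34]^I$. On this cube $\varphi$ is affine, so by convexity we need only consider the vertices. At a vertex, let $J$ be the set of indices with $x_j=1/4$. Then
\[
(x,\varphi(x))=\big(x,\tfrac12+\tfrac{|J|}4\big)=\sigma_J\big(x^J,\tfrac12\big),
\]
and all coordinates of $x^J$ are at least $3/4$. This point lies in $\overline D$ by Proposition~\ref{prop:34} and Lemma~\ref{lem:basic}(ii), which proves \eqref{eq:cube}.

Now let $(x,y)\in V$ with all $x_j>1/2$, and again put $I=\{j:x_j<3/4\}$. If $|I|\leq4$, then inequality \eqref{eq:V} for this $I$ says that $y>\varphi(x)$, so $(x,y)\in\overline D$.

If $|I|>4$, label the coordinates so that $x_1\leq\dots\leq x_k$. The point $Q=(\frac12,\dots,\frac12,1)$ lies in $\overline D$ by Lemma~\ref{lem:basic}(i). Define $(x',y')$ by
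\[
(x,y)=(1-\lambda)Q+\lambda(x',y'),\qquad\lambda=4x_4-2\in(0,1).
\]
Then $\frac12<x_1'\leq\dots\leq x_k'$ and $x_4'=\frac34$. The form $x_1+\dots+x_4+2y$ equals $4$ at $Q$ and exceeds $4$ at $(x,y)$, so it exceeds $4$ at $(x',y')$. This says that $y'>\varphi(x')$. Hence $(x',y')\in\overline D$ by \eqref{eq:cube}, and $(x,y)\in\overline D$ by convexity.

Finally, $V$ is invariant under every $\sigma_J$. So each point of $V$ with no $x_j$ equal to $1/2$ is the image under some $\sigma_J$ of a point just treated, and lies in $\overline D$ by Lemma~\ref{lem:basic}(ii). Such points are dense in $V$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Proposition~\ref{prop:region}, $\tilde A$ is moderate on $V$. This gives the continuation of $A=\tilde A/\prod_J\ell_J$ and the location of its poles. It also gives the polynomial bound for $A$ wherever all $|\ell_J|$ are bounded below.

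It remains to find the residues. The one at $w=1$ is
\[
\tilde A(s,1)\Big/\prod_{J\neq\emptyset}\ell_J(s,1),
\]
a meromorphic function on the convex set $\{s:(\re s,1)\in V\}$. This set contains all $s$ with large real parts, and for these the function equals $T(s)$ by \eqref{eq:res1}. It is therefore the meromorphic continuation of $T$, which proves \eqref{eq:residues} for $J=\emptyset$.

Since $V$ is convex and invariant under $\sigma_J$, equation \eqref{eq:feA} holds throughout $V+i\R^{k+1}$ as an identity of meromorphic functions. For fixed $s$, the map $\sigma_J$ acts on $w$ as a translation, and it takes the zero of $\ell_J$ to $1$. Taking residues in \eqref{eq:feA} gives \eqref{eq:residues} for every $J$. \qed

\end{document}
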